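\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\def\S{{\mathcal S}}
\def\real{{\mathbb R}}
\def\sumprime{\mathop{{\sum}'}}
\begin{document}
\title[Multilinear Embedding by Symmetry and Projection]
{Multilinear Embedding -- a short proof by symmetry and projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given for Beckner's multilinear embedding theorem on a hyperbolic
surface, for all of its dimensions, numbers of factors and Lebesgue indices.
Symmetry moves half a power from one critical Riesz potential to another, an orthogonal
projection removes the surface constraint, and an ordinary convolution of Riesz potentials
remains. The argument needs no hypergeometric functions, rearrangement, dyadic
decomposition or division into cases.
\end{abstract}
\maketitle

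Klainerman and Machedon \cite{KM} obtained uniqueness for the Gross-Pitaevskii hierarchy
from a space-time estimate for the free Schr\"odinger evolution. That estimate comes down
to a uniform bound for a product of three Riesz potentials on $\real^3$, integrated over a
surface where the total momentum and an indefinite energy are fixed. Beckner
\cite{B-GP,B-ME} extended the bound, for positive energy, to $m$ potentials on $\real^n$
with $3\le m\le n+1$. He deduced a multilinear embedding theorem for the fractional
Laplacian (Theorem~4 in \cite{B-ME}; Theorem~\ref{thm:main} below). The objective of this
note is a short and self-contained proof of that theorem.

The difficulty is that the potentials $|x|^{-(n-1)}$ are critical. When all but two of the
variables are frozen, the surface becomes a hyperplane in $\real^n$, and $|x|^{-(n-1)}$ just
fails to be integrable near the origin on a hyperplane through that point. The proof in
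\cite{B-ME} keeps track of the resulting logarithm. It reduces the number of factors to
three, writes an inner integral as a hypergeometric function, bounds that function using an
auxiliary exponent, and applies a rearrangement inequality. The version in \cite{B-GP}
compares dimension $n$ with dimension two, and also relies on rearrangement. For three
factors, X.~Chen \cite[Theorem~2]{Chen} proved the corresponding $L^2$ estimate, even with
time-dependent coefficients, in dimensions two and three. He noted that it holds for all
$n\ge2$, with different proofs for $n=2$ and $n\ge3$.

In the argument below the logarithm never appears. There are three steps:
1)~the inequality $2\le h+1/h$ and a symmetry of the surface make one potential subcritical;
2)~the hyperplane integral is bounded by a radial integral on $\real^{n-1}$;
3)~the remaining variables are integrated all at once by the composition formula for Riesz
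potentials.

The closest earlier argument, and the source of this plan, is Case~1 in the proof of
Proposition~2.1 in \cite{KM}, where $m=n=3$. There the variables are ordered by size, a small
power is moved onto the smallest, and an integral over a plane is followed by a convolution of
Riesz potentials. The passage from two factors to many, when one exponent is already
subcritical, appears in \cite[Theorem~5]{B-GP}. What is added here is that this plan gives
the whole embedding theorem directly, and that its technical parts can be removed. Step~1
requires no splitting of the domain. Step~2 uses only the triangle inequality and a
projection, in place of the three regions and dyadic sums of \cite[Lemma~2.2]{KM} or the
hypergeometric integral of \cite[Theorem~2]{B-ME}. No separate estimate for three factors
and no reduction theorem are needed.
\bigskip

\subsection*{Outline of argument:}$\quad$
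\bigskip

\noindent
Let $n\ge2$ and $m\ge3$, and write $x=(x_1,\ldots,x_m)$ with $x_k\in\real^n$. A primed sum
runs over $1\le k\le m-1$. For $w\in\real^n$ and $\tau>0$, the measure under study is
$$d\nu=\delta\Big(\tau+\sumprime|x_k|^2-|x_m|^2\Big)\,\delta\Big(w-\sum x_k\Big)\,
dx_1\ldots dx_m\ .$$
It is carried by a level set of the map
$$\Phi(x)=\Big(\sum x_k\,,\ |x_m|^2-\sumprime|x_k|^2\Big)\quad\text{ on }\quad
D=\Big\{x:\ |x_m|^2>\sumprime|x_k|^2\Big\}\ .$$
Since $x_1+x_m\ne0$ on $D$, moving $x_1$ and $x_m$ in opposite directions along this vector
fixes the first component of $\Phi$ and changes the second at a non-zero rate. So $\Phi$ is a
submersion, and $d\nu$ is well defined for every $(w,\tau)$ as surface measure on the level
set divided by the Jacobian of $\Phi$. The delta functions may therefore be integrated out in
any coordinates (see \cite[Appendix~A]{FO}). This measure is invariant under the exchange of
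$x_1$ and $x_2$, which is an isometry preserving $\Phi$. For Borel functions $G\ge0$, the
coarea formula gives
\begin{equation}\label{eq:coarea}
\int_{\real^n\times\real_+}\bigg[\int G\,d\nu\bigg]\,dw\,d\tau=\int_D G\,dx\ .
\end{equation}

Two classical facts are used. The first is the Hausdorff-Young inequality
$\|\hat F\|_{s/(s-1)}\le\|F\|_s$ for $1<s\le2$, where
$\hat F(\xi)=\int e^{2\pi i\xi x}F(x)\,dx$. The second is the composition formula for Riesz
potentials on $\real^n$ \cite[Chapter~V, \S1]{Stein}. If the \emph{orders}
$s_1,\ldots,s_j$ are positive and $s=\sum s_i<n$, then
\begin{equation}\label{eq:riesz}
|\cdot|^{s_1-n}*\cdots*|\cdot|^{s_j-n}
=\frac{\gamma(s_1)\cdots\gamma(s_j)}{\gamma(s)}\ |\cdot|^{s-n}\ ,\qquad
\gamma(s)=2^s\pi^{n/2}\,\frac{\Gamma(s/2)}{\Gamma((n-s)/2)}\ .
\end{equation}
Apart from the value of the constant, this is elementary. For two factors the integral
converges at both singular points and at infinity, and its form is then fixed by rotation and
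dilation.

The embedding reduces to a uniform bound, as in \cite{KM} and \cite{B-ME}. Set
$$\sigma=2+n-m\ ,\qquad W(x)=\prod_{k=1}^m|x_k|^{-(n-1)}\ ,\qquad
M=\sup_{w\ne0,\ \tau>0}\ |w|^\sigma\int W\,d\nu\ ,$$
and take indices
\begin{equation}\label{eq:indices}
r\ge1\ ,\quad 1<p<\infty\ ,\quad \frac1p+\frac1q=1\ ,\quad rq\ge2\ ,\quad
\frac1{p_*}+\frac1{rq}=1\ .
\end{equation}
For $f\in\S(\real^{mn})$ let $F=\prod_k(-\Delta_k/4\pi^2)^{(n-1)/(2pr)}f$, where $\Delta_k$ is
the Laplacian in $x_k$. Then $|\hat f|^r=W^{1/p}|\hat F|^r$ almost everywhere. H\"older's
inequality for the measure $d\nu$, followed by \eqref{eq:coarea} and the Hausdorff-Young
inequality, gives
\begin{equation}\label{eq:holder}
\begin{split}
\int_{\real^n\times\real_+}\bigg[\int|w|^{\sigma/p}|\hat f|^r\,d\nu\bigg]^q dw\,d\tau
&\le M^{q/p}\int_{\real^n\times\real_+}\bigg[\int|\hat F|^{rq}\,d\nu\bigg]\,dw\,d\tau\\
\noalign{\vskip6pt}
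&= M^{q/p}\int_D|\hat F|^{rq}\,dx\ \le\ M^{q/p}\,\|F\|_{p_*}^{rq}\ .
\end{split}
\end{equation}
It remains to show that $M$ is finite. The first step is a bound for two factors, which
contains Theorem~2 of \cite{B-ME}. Here $|S^{n-2}|$ is the area of the unit sphere in
$\real^{n-1}$, with $|S^0|=2$.

\begin{thm}\label{thm:two}
Let $n\ge2$ and $0\le a<n-1<a+\lambda$. For every $t>0$ and every $v\ne0$ in $\real^n$,
\begin{equation}\label{eq:two}
\int_{\real^n\times\real^n}\delta\big(t+|x|^2-|y|^2\big)\,\delta(v-x-y)\,
|x|^{-a}|y|^{-\lambda}\,dx\,dy\le A\,|v|^{n-2-a-\lambda}\ ,
\end{equation}
where
$$A=2^{a+\lambda-n}\,|S^{n-2}|\,\Big[\frac1{n-1-a}+\frac1{a+\lambda-n+1}\Big]\ .$$
\end{thm}

\begin{proof}
The second delta function sets $y=v-x$, and then
$$t+|x|^2-|y|^2=t-|v|^2+2v\cdot x\ .$$
So the first delta function fixes the component of $x$ along $v$, and leaves the measure
$du/(2|v|)$, where $u$ is the projection of $x$ on $v^\perp\simeq\real^{n-1}$. Since $t>0$,
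$$|y|\ge|x|\ge|u|\qquad\text{ and }\qquad 2|y|\ge|x|+|y|\ge|v|\ .$$
Hence the integral is at most
$$\frac1{2|v|}\int_{\real^{n-1}}|u|^{-a}\,\max\big\{|u|,\,|v|/2\big\}^{-\lambda}\,du
=A\,|v|^{n-2-a-\lambda}\ ,$$
where the equality follows from polar coordinates.
\end{proof}

The value $a=n-1$ is just out of reach here. A third variable allows it to be lowered at no
cost.

\begin{thm}\label{thm:uniform}
For $n\ge2$ and $3\le m\le n+1$,
\begin{equation}\label{eq:uniform}
M\le 2^{n-1/2}\,|S^{n-2}|\ \frac{\gamma(1/2)^2\,\gamma(1)^{m-3}}{\gamma(m-2)}<\infty\ .
\end{equation}
\end{thm}

\begin{proof}
Let $h=(|x_1|/|x_2|)^{1/2}$, which is positive and finite $\nu$-almost everywhere. The
exchange of $x_1$ and $x_2$ preserves $W$ and $d\nu$, and takes $h$ to $1/h$. Since
$2\le h+1/h$,
\begin{equation}\label{eq:shift}
\int W\,d\nu\le\int Wh\,d\nu
=\int|x_1|^{3/2-n}\,|x_2|^{1/2-n}\prod_{k=3}^m|x_k|^{1-n}\,d\nu\ .
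\end{equation}
Integrate first in $(x_1,x_m)$, using Theorem~\ref{thm:two} with
$$a=n-\tfrac32\ ,\qquad\lambda=n-1\ ,\qquad v=w-\sum_{k=2}^{m-1}x_k\ ,\qquad
t=\tau+\sum_{k=2}^{m-1}|x_k|^2\ .$$
These exponents are admissible for $n\ge2$, and $A\le2^{n-1/2}|S^{n-2}|$. The result is
\begin{equation}\label{eq:conv}
\int W\,d\nu\le A\int\Big|w-\sum_{k=2}^{m-1}x_k\Big|^{1/2-n}\,|x_2|^{1/2-n}
\prod_{k=3}^{m-1}|x_k|^{1-n}\ dx_2\ldots dx_{m-1}\ .
\end{equation}
This is a convolution of two Riesz potentials of order $1/2$ and $m-3$ of order $1$. The
total order is $m-2<n$. By \eqref{eq:riesz} the last integral equals
$\gamma(1/2)^2\gamma(1)^{m-3}\gamma(m-2)^{-1}|w|^{-\sigma}$.
\end{proof}

Each limit on $m$ is used once. The condition $m\ge3$ provides the variable $x_2$ in
\eqref{eq:shift}, and $m\le n+1$ makes the convolution \eqref{eq:conv} converge at infinity.
The principal embedding theorem now follows.

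\begin{thm}[Beckner]\label{thm:main}
Suppose that $n\ge2$, $3\le m\le n+1$ and $\sigma=2+n-m$, and that the indices satisfy
\eqref{eq:indices}. Then for every $f\in\S(\real^{mn})$
\begin{equation}\label{eq:main}
\begin{split}
&\bigg[\int_{\real^n\times\real_+}\bigg[\int|x_1+\cdots+x_m|^{\sigma/p}\,|\hat f|^r\,d\nu
\bigg]^q dw\,d\tau\bigg]^{p_*/(rq)}\\
\noalign{\vskip6pt}
&\qquad\le M^{p_*/(pr)}\int_{\real^{mn}}
\Big|\prod_{k=1}^m(-\Delta_k/4\pi^2)^{(n-1)/(2pr)}f\Big|^{p_*}\,dx\ ,
\end{split}
\end{equation}
with $M$ bounded by \eqref{eq:uniform}.
\end{thm}

\begin{proof}
On the support of $d\nu$ one has $x_1+\cdots+x_m=w$. Raise \eqref{eq:holder} to the power
$p_*/(rq)$ and use Theorem~\ref{thm:uniform}.
\end{proof}

The integral on the right of \eqref{eq:main} is the functional
$\Lambda_{p_*}(f;\{\alpha\}/(pr))$ of \cite{B-ME} with $\alpha_k=n-1$. So this is Theorem~4 of
that paper in full, with an explicit, though not optimal, constant. Its dual form is
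immediate from \eqref{eq:coarea} and the definition of $M$.

\begin{cor}
For $m$, $n$, $\sigma$ as above, $1\le p<\infty$ and $g\in L^p(\real^n\times\real_+)$,
$$\int_D|g(\Phi(x))|^p\,\Big|\sum x_k\Big|^\sigma\,W(x)\,dx
\le M\int_{\real^n\times\real_+}|g|^p\,dw\,d\tau\ .$$
\end{cor}

The proof of the embedding theorem is complete. The rest of this note shows that the same
three steps also give the other surface estimates mentioned at the start. The first concerns
unequal potentials. For $m=3$ it contains Theorem~3 of \cite{B-ME}, under that paper's
standing assumption that the exponents lie between $0$ and $n$.

\begin{thm}\label{thm:unequal}
Let $n\ge2$, $m\ge3$, $\alpha_k<n$ for $k<m$, and $\alpha_m=\lambda>0$. Assume that
$\rho=2+\sum\alpha_k-(m-1)n$ is positive and that
$$\min\{\alpha_1,\alpha_2\}+\lambda>n-1\ ,\qquad\alpha_1+\alpha_2<2n-1\ ,\qquad
\alpha_1+\alpha_2+\lambda<3n-2\ .$$
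Then $|w|^\rho\int\prod|x_k|^{-\alpha_k}\,d\nu$ is bounded for $w\ne0$ and $\tau>0$.
\end{thm}

\begin{proof}
The hypotheses allow a choice of $a$ with
$$\max\{n-1-\lambda,\ \alpha_1+\alpha_2-n\}<a<
\min\{\alpha_1,\ \alpha_2,\ n-1,\ 2n-2-\lambda\}\ .$$
Put $b=\alpha_1+\alpha_2-a<n$. Then $(\alpha_1,\alpha_2)=\theta(a,b)+(1-\theta)(b,a)$ for some
$0<\theta<1$, so that
$$|x_1|^{-\alpha_1}|x_2|^{-\alpha_2}\le
\theta\,|x_1|^{-a}|x_2|^{-b}+(1-\theta)\,|x_1|^{-b}|x_2|^{-a}\ .$$
By symmetry, $(\alpha_1,\alpha_2)$ may therefore be replaced by $(a,b)$. Apply
Theorem~\ref{thm:two} in $(x_1,x_m)$ with exponents $(a,\lambda)$. If $a<0$, first use
$|x_1|\le|x_m|$ to pass to the exponents $(0,a+\lambda)$. There remains a convolution of Riesz
potentials with the positive orders $2n-2-a-\lambda$, $n-b$, and $n-\alpha_k$ for $3\le k<m$.
Their sum is $n-\rho<n$, and \eqref{eq:riesz} applies.
\end{proof}

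The estimates in \cite{KM} and \cite{Chen} also allow negative energy, which does not occur
in Theorem~\ref{thm:main}. This requires one more pointwise inequality, on a sphere. The case
$m=n=3$ of the next result gives Proposition~2.1 of \cite{KM} for almost every value of the
parameters, which is all that the argument in \eqref{eq:holder} uses.

\begin{thm}\label{thm:signs}
Let $n\ge2$, $3\le m\le n+1$, and fix signs $\varepsilon_k=\pm1$. There is a constant $C$ such
that, for almost every $(w,\tau)\in\real^n\times\real$,
$$\int\delta\Big(\tau+\sum\varepsilon_k|x_k|^2\Big)\,\delta\Big(w-\sum x_k\Big)\,W(x)\,dx
\le C\,|w|^{-\sigma}\ .$$
\end{thm}

\begin{proof}
By the coarea formula, sets of Lebesgue measure zero in $\real^{mn}$ can be ignored. The three
numbers $h_j=(|x_1|\,|x_2|\,|x_3|)^{1/4}|x_j|^{-3/4}$, $j=1,2,3$, have product $1$, so
$3\le h_1+h_2+h_3$. It is thus enough to treat each weight $Wh_j$. This contains
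$|x_j|^{1/2-n}$, and the other two of the first three variables, now called $x$ and $y$, carry
the exponent $a=n-\frac54$. One arrives again at the convolution in \eqref{eq:conv}, provided
that for $v\ne0$ and almost every real $t$
$$\int\delta\big(t\pm|x|^2\pm|y|^2\big)\,\delta(v-x-y)\,|x|^{-a}|y|^{-a}\,dx\,dy
\le C\,|v|^{1/2-n}\ .$$
For opposite signs this is Theorem~\ref{thm:two} with $\lambda=a$, after exchanging $x$ and
$y$ if necessary. For equal signs the surface is empty, apart from one exceptional value of
$t$, or else is a sphere
$$x=v/2+\kappa\omega\ ,\qquad y=v/2-\kappa\omega\ ,\qquad \omega\in S^{n-1}\ ,\quad\kappa>0\ ,$$
with measure $\frac14\kappa^{n-2}d\omega$. Let $\varphi$ be the angle between $\omega$ and $v$,
and let $R^2=\kappa^2+|v|^2/4\ge\kappa|v|$. Then
$$|x|^2|y|^2=R^4-\kappa^2|v|^2\cos^2\varphi\ge R^4\sin^2\varphi\ .$$
So the integral is at most
$$\tfrac14|S^{n-2}|\,R^{n-2-2a}\int_0^\pi(\sin\varphi)^{-3/4}\,d\varphi\ ,$$
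and $R^{n-2-2a}=R^{1/2-n}\le(|v|/2)^{1/2-n}$.
\end{proof}

\end{document}
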